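\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\N{\mathbb N}
\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cT{\mathcal T}
\def\s{\sigma}
\def\th{\theta}
\def\g{\gamma}
\def\G{\Gamma}
\def\ve{\varepsilon}
\def\vp{\varpi}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\re{\operatorname{Re}}
\def\disc{{\operatorname{disc}}}

\begin{document}

\begin{center}
\LARGE\textbf{Stability of aggregate Loewner evolution\\ at the particle scale}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the planar aggregation model ALE$(0,\eta)$, a conformal version of dielectric breakdown,
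particles of capacity $c$ are attached with a density given by the power $-\eta$ of the
derivative of the cluster map, evaluated at distance $\s$ from the unit circle.
Norris, Silvestri and Turner obtained a disk limit when $\s$ is much larger than the particle
size $\sqrt c$, and left open the case $\s\asymp\sqrt c$, where the attachment density has
fluctuations of order one. We settle this case for small $|\eta|$.
For every $\rho>0$ there is an $\eta_0>0$ such that, for $|\eta|\le\eta_0$ and $\s=\rho\sqrt c$,
the rescaled cluster stays within $c^{1/2-\ve}$ of a disk, with overwhelming probability and for
polynomially long times. The exponent $1/2$ is sharp and the particle shape is arbitrary.
For a class of analytic particles the result holds with no regularization at all.
The proof does not linearize about the disk. It rests on an $L^2$ bound for the response of the
attachment density to added particles, which is uniform over all clusters.
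\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Aggregate Loewner evolution}
A compact cluster in the plane can be described by the conformal map $\Phi$ from
$D_0=\{|z|>1\}$ onto its complement. In the growth models of Hastings and Levitov \cite{HL} and
Carleson and Makarov \cite{CM}, the cluster grows by composing $\Phi$ with maps close to the
identity, and it acts back on its own growth through $|\Phi'|$.
In the family ALE$(\alpha,\eta)$ of Sola, Turner and Viklund \cite{STV}, the exponent $\alpha$
governs the size of a new particle and $\eta$ governs its location.
This paper concerns the case $\alpha=0$. Particles are then attached with density proportional to
$|\Phi'|^{-\eta}$ relative to harmonic measure, which is the attachment rule of the
dielectric-breakdown models \cite{NPW}. Disks are expected for $0\le\eta<1$.

The derivative is evaluated at a distance $\s$ from the unit circle, and a particle of capacity
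$c$ has diameter of order $\sqrt c$. When $\s\gg\sqrt c$, the feedback averages over many
particles. The attachment density is then nearly uniform and one can expand about a growing disk.
When $\s\asymp\sqrt c$, each particle changes the density near it by a factor of order one, and
there is no small fluctuation in which to expand. The mean speed of the boundary is now decided by
a nonlinear random microstructure with long-range interactions. Different parts of the boundary
might conceivably settle into different microstructures and advance at different speeds.
We show that, for small $|\eta|$, they do not.

\subsection{Statement of results}
Set $p_\th(z)=(z+e^{i\th})/(z-e^{i\th})$. We call $F$ a \emph{basic map of capacity $c$ and width
$\Lambda$} if $F=f_c$, where
\begin{equation}\label{LK}
\partial_tf_t(z)=zf_t'(z)\int p_\th(z)\,\nu_t(d\th),\qquad f_0(z)=z,
\end{equation}
for a measurable family of probability measures $\nu_t$ supported in
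$[-\Lambda\sqrt c,\Lambda\sqrt c]$. Then $F$ maps $D_0$ conformally onto $D_0$ less a small
particle near $1$, and $F'(\infty)=e^c$. The choice $\nu_t=\delta_0$ gives a slit. All the
particles considered in \cite{NST2}, including bumps and tangent disks, have this form, as is noted
in the appendix of that paper. Write $F_\th(z)=e^{i\th}F(e^{-i\th}z)$.

The ALE$(0,\eta)$ process with basic map $F$ and regularization $\s$ is the Markov chain given by
$\Phi^\disc_0(z)=z$ and $\Phi^\disc_{n+1}=\Phi^\disc_n\circ F_{\Theta_{n+1}}$, where
\[
\PP(\Theta_{n+1}\in d\th\mid\Theta_1,\dots,\Theta_n)\ \propto\
|(\Phi^\disc_n)'(e^{\s+i\th})|^{-\eta}\,d\th .
\]
The cluster $K_n=\mathbb C\setminus\Phi^\disc_n(D_0)$ has logarithmic capacity $e^{cn}$.
Set $\hat\Phi^\disc_n=e^{-cn}\Phi^\disc_n$.

\begin{theorem}\label{MAIN}
For all $\Lambda,\rho\in(0,\infty)$ there is an $\eta_0>0$ with the following property.
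For all $\ve\in(0,1/2)$ and $m\in\N$ there is a constant $C=C(\Lambda,\rho,\ve,m)<\infty$ such that,
whenever
\[
|\eta|\le\eta_0,\qquad c\le1/C,\qquad \rho\sqrt c\le\s\le1/2
\]
and $F$ has capacity $c$ and width $\Lambda$, with probability exceeding $1-c^m$, for all
$n\le c^{-m}$ and all $|z|\ge e^\s$,
\[
|\hat\Phi^\disc_n(z)-z|\le c^{1/2-\ve},\qquad
|(\hat\Phi^\disc_n)'(z)-1|\le\frac{c^{1/2-\ve}}{|z|-1}.
\]
\end{theorem}

The constant $\rho$ may be as small as we please, and $\eta_0$ does not depend on $\ve$ or $m$.
The exponent $1/2$ cannot be raised, since for $\s=\rho\sqrt c$ a single slit already displaces the
circle $\{|z|=e^\s\}$ by an amount of order $\sqrt c$. The second bound says that the cluster map
is close to the identity, with its derivative, on all scales above $c^{1/2-\ve}$.

As observed in \cite{NST1}, the regularization can be moved into the particle. Set
$F^\flat(z)=e^{-\s}F(e^\s z)$. For $\s=\rho\sqrt c$, this is the map of a particle of capacity $c$
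with analytic boundary, shaped like a Poisson kernel whose height and width are of order $\sqrt c$.
Let $K^\flat_n$ be the cluster of the \emph{unregularized} ALE$(0,\eta)$ process built from
$F^\flat$, in which the derivative is evaluated on the unit circle itself.

\begin{theorem}\label{GEOM}
In the setting of Theorem \ref{MAIN}, take $\s=\rho\sqrt c$. With probability exceeding $1-c^m$,
for all $n\le c^{-m}$, the set $e^{-cn}K_n$ is within Hausdorff distance $c^{1/2-\ve}$ of the closed
unit disk. With probability exceeding $1-c^m$, for all $n\le c^{-m}$,
\[
\{|z|\le1-c^{1/2-\ve}\}\subseteq e^{-cn}K^\flat_n\subseteq\{|z|\le1+c^{1/2-\ve}\}.
\]
\end{theorem}

\subsection{Commentary and review of related work}
For $\eta=0$ the angles are independent. The disk limit is then due to Norris and Turner \cite{NT}
and the fluctuations were found by Silvestri \cite{Sil}; see also \cite{RZ}.
Johansson Viklund, Sola and Turner \cite{JST} proved a disk limit for Hastings--Levitov growth with
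$\s\gg(\log(1/c))^{-1/2}$. They identified $\s\asymp\sqrt c$ as the natural range and studied it
by simulation. For slits and very small $\s$ there are other phases: a single slit for $\eta>1$
\cite{STV}, and SLE$_4$ for sufficiently negative $\eta$ \cite{Higgs}.

The work closest to ours is that of Norris, Silvestri and Turner. They proved disk limits for
ALE$(0,\eta)$ with $\eta<1$ in \cite{NST1}, and for ALE$(\alpha,\eta)$ with $\alpha+\eta<1$ in
\cite{NST2}, provided $\s\ge c^{1/2-\ve}$. They also treated the critical case, and identified
Gaussian fluctuations, under stronger regularization. Their bounds carry an error term slightly
larger than $c/\s^2$, which comes from the nonlinear part of the drift and is not small at the
particle scale. The case $\s\asymp\sqrt c$ is posed as an open problem in \cite{NST1}.
Theorem \ref{MAIN} covers this case for small $|\eta|$, and has no such error term for any $\s$.

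We do not estimate the nonlinear drift. By rotational symmetry the mean of the rescaled cluster map
is the identity, so it suffices to prove concentration. For this we study the influence $W$ of one
added particle on a given observable. By a change of measure, $W$ solves a linear equation whose
operator is $\eta$ times a singular integral in a random geometry. Absolute estimates of its kernel
lose a factor $\log(1/c)$, which is fatal for fixed $\eta$. Moreover the kernel has large
coefficients wherever the cluster is rough, and rough places of every fixed size occur with positive
density. The main point of the paper is that the operator is nevertheless bounded on adapted
processes, uniformly over all initial clusters. We measure roughness by a local integral mean $V$ of
the derivative. At each fixed time the coefficients form a Carleson measure after division by $V$.
The factor $V$ is then recovered by a stochastic Hardy inequality, because no point of the plane can
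expect to see large values of $V$ for long. This last fact follows, by a bootstrap, from the same
linear estimate.

Several ideas are borrowed. Bounding a variance through a linear equation for influences is in the
spirit of the Clark--Ocone formula and of the Helffer--Sj\"ostrand method as used by Naddaf and
Spencer \cite{NS}. The Carleson estimates use Uchiyama's lemma, see \cite{Knese,PTW}. Our Hardy
inequality is a relative of Fefferman's inequality for martingales. The passage from moments to
uniform estimates follows \cite{NST2}.

Our results fall short of the full conjectured picture. The constant $\eta_0$ is small and we do not
reach the predicted threshold $\eta=1$. We do not treat $\alpha\ne0$, or slits with $\s=0$. We bound
the fluctuations but do not identify their limit law.

\subsection{Structure of the paper}
Section \ref{FLOW} sets up the Loewner flow in continuous time. In Section \ref{INFL} we derive the
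influence formula and reduce concentration to a bound on its terms, which is proved in Section
\ref{EST}. The theorems are deduced in Section \ref{BULK}. The Appendix contains the single-particle
estimates and the analytic and martingale inequalities that we use.

\section{Loewner flow}\label{FLOW}
\subsection{Notation and distortion estimates}
We write $A\ls B$ if $A\le CB$ for a constant $C$ depending only on $\Lambda$ and $\rho$, and
$A\asymp B$ if also $B\ls A$. Throughout, $\sqrt c\ls\s\le1/2$. We use an auxiliary exponent
$\lambda\in(0,1/90]$ and assume that $|\eta|\le\lambda/2$. First $\lambda$ and then $\eta_0$ will be
chosen small, in terms of $\Lambda$ and $\rho$. Implied constants never depend on $\lambda$ or $\eta$.

For $z\in D_0$ write $z=e^{y+i\vartheta}$, $dA=dy\,d\vartheta$ and $Df(z)=zf'(z)$. Distances,
gradients and Laplacians refer to the coordinates $(y,\vartheta)$. Set
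\[
d(z)=\tanh(y/2),\qquad \vp(z)=\sinh(y/2),\qquad
R(z,\th)=\frac{|z-e^{i\th}|}{|z|+1}\in[d(z),1].
\]
Then $\vp^2\asymp|z|d^2$ and $\vp^2/d\ge y/2$. The Poisson kernel is $\re p_\th=dR^{-2}$, so
$\fint R^{-2}d\th=1/d$, where $\fint$ is the average over the circle. Put
\[
H[f](z)=\fint f(\th)p_\th(z)\,d\th,\qquad P[f]=\re H[f],\qquad \G=\{y>\s/2\}.
\]

Let $\cS$ be the set of univalent maps $\phi:D_0\to\mathbb C\setminus\{0\}$ with
$\phi(\infty)=\infty$ and $\phi'(\infty)>0$. For $\phi\in\cS$ set $\tau=\log\phi'(\infty)$,
$\hat\phi=e^{-\tau}\phi$ and $u=\log\hat\phi'$, with $u(\infty)=0$. The classical distortion
theorems \cite{Pom} give
\begin{gather}
|Du|+d|D^2u|\ls\frac1{|z|d},\qquad |u|\ls1+\log\frac1d,\label{D1}\\
|u(z)-u(z')|\ls1+\log\frac{(d(z)+d(z')+|\arg(z/z')|)^2}{d(z)d(z')}.\label{D2}
\end{gather}
Let $b=\lambda$ if $\eta\ge0$ and $b=-\lambda$ otherwise. Define
\[
\g(z)=|\hat\phi'(z)|^{-\eta},\qquad \ell(\th)=\g(e^{\s+i\th}),\qquad
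r=\frac{P[\ell]}d=\fint\ell R^{-2}d\th,
\]
\[
v=\frac{P[\ell]}\g,\qquad
V=\frac{P\big[|\hat\phi'(e^{\s+i\cdot})|^{-b}\big]}{|\hat\phi'|^{-b}}.
\]
Thus $r=v\g/d$. It will be the rate at which a point at $z$ approaches the cluster.

\begin{lemma}\label{VV}
On $\G$ we have $v\gs1$, $V\gs1$, $v^2\ls V$ and $v\ls(d/\s)^{1/2}$.
\end{lemma}
\begin{proof}
Real powers of $|\hat\phi'(e^\s z)|$ are subharmonic on $D_0\cup\{\infty\}$, and
$|\hat\phi'(e^\s z)|\asymp|\hat\phi'(z)|$ on $\G$. This gives the lower bounds. By Jensen's
inequality $v^2\le V^{2\eta/b}\ls V$. By \eqref{D2},
$\ell(\th)\ls\g(z)(R(z,\th)/\s)^{1/2}$, and we integrate this against $dR^{-2}$.
\end{proof}

\subsection{Continuous time and the motion of points}
Let $(\Phi_t)$ be the Markov chain in $\cS$ which jumps from $\phi$ to $\phi\circ F_\th$ at rate
$\ell(\th)d\th/(2\pi c)$, and let $(\cF_t)$ be its filtration. Started from the identity, its jump
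chain is $(\Phi^\disc_n)$. Until Section \ref{BULK}, the initial state is \emph{any} element of
$\cS$, and $T<\infty$ is a fixed time horizon. The rates are bounded above and below in terms of
$c$ and $\s$, by \eqref{D1}. We add a subscript $t$ to quantities computed from $\Phi_t$.

We write space-time points as $x=(s,\th)$ or $x'=(t,\th')$, and set $dx=ds\,d\th/(2\pi c)$ and
$\ell(x)=\ell_{s-}(\th)$. The random measure $N$ of jumps has compensator $\ell(x)dx$, and we put
$\tilde N(dx)=N(dx)-\ell(x)dx$.

Set $\Phi_{s,t}=\Phi_s^{-1}\circ\Phi_t$. For $w=\Phi_{s,t}(z)$ and $a=\log(\vp(w)/\vp(z))$,
Lemma \ref{JUMP} gives
\begin{equation}\label{MONO}
0\le\tau_t-\tau_s\le2a,\qquad |\re u_t(z)-\re u_s(w)|\le5a,\qquad
\big|\log|D\Phi_{s,t}(z)/w|\big|\le a.
\end{equation}

Fix a point $\zeta$ of the plane and set $z_t=\Phi_t^{-1}(\zeta)$. Say that $\zeta$ is \emph{alive}
at time $t$ if $\zeta\in\Phi_t(\G)$. Since $|z_t|$ decreases, a point never comes back to life. Set
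\[
\mu_t=\vp(z_t)1_{\{\zeta\text{ alive at }t\}}.
\]
When $\zeta$ is understood, $r_t$ and $V_t$ are evaluated at $z_t$. By Lemma \ref{JUMP}, a jump at
angle $\th$ reduces $\mu$ by a fraction $\gs cR(z_t,\th)^{-2}$. So there is a constant
$\kappa\asymp1$ such that $\mu$ has drift at most $-\kappa\mu_tr_t$. Hence
\begin{equation}\label{SUPER}
\mu_t\exp\Big(\kappa\int_0^tr_s\,ds\Big)\text{ is a supermartingale},\qquad
\E\int_0^T\mu_tr_t\,dt\ls\mu_0.
\end{equation}

\section{Influence formula}\label{INFL}
Let $f$ be a bounded measurable real function on $\cS$ and set
$U_s(\phi)=\E(f(\Phi_T)\mid\Phi_s=\phi)$. The \emph{influence} of $x=(s,\th)$ is
\[
W(x)=U_s(\Phi_{s-}\circ F_\th)-U_s(\Phi_{s-}).
\]
It is bounded and predictable, and
\begin{equation}\label{MART}
U_t(\Phi_t)=\E f(\Phi_T)+\int_{s\le t}W(x)\tilde N(dx).
\end{equation}
Insert an extra particle at $x$, keeping all later angles, to obtain
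$\Phi^x_t=\Phi_s\circ F_\th\circ\Phi_{s,t}$ for $t\ge s$. Set $\Delta_xf=f(\Phi^x_T)-f(\Phi_T)$.
Let $g_x$ be the change in $u$ when $\Phi_s$ is replaced by $\Phi_s\circ F_\th$. By the chain rule,
the change in $u_t$ when $\Phi_t$ is replaced by $\Phi^x_t$ is $g_x\circ\Phi_{s,t}$. So the jump
rate at a later point $x'$ is multiplied by $1+k(x,x')$, where
\[
k(x,x')=\exp\big(-\eta\re g_x(\Phi_{s,t-}(e^{\s+i\th'}))\big)-1.
\]
Let $L_x$ solve $dL_x(t)=L_x(t-)\int k(x,x')\tilde N(dx')$ for $t>s$, with $L_x(s)=1$.

\begin{proposition}
For each $x=(s,\th)$, almost surely,
\begin{equation}\label{INF}
W(x)=\E\big(L_x(T)\Delta_xf\bigm|\cF_s\big)
+\E\Big(\int_{t>s}L_x(t-)k(x,x')W(x')\ell(x')\,dx'\Bigm|\cF_s\Big).
\end{equation}
\end{proposition}
\begin{proof}
By Girsanov's theorem for point processes \cite{Bre}, under the measure with density $L_x(T)$, the
process $\Phi^x$ is our Markov chain started from $\Phi_s\circ F_\th$. Hence
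\[
W(x)=\E(L_x(T)\Delta_xf\mid\cF_s)+\E((L_x(T)-1)f(\Phi_T)\mid\cF_s).
\]
The last term is the covariance of the martingales $L_x$ and \eqref{MART}.
\end{proof}

The following bounds are proved in Section \ref{EST}.

\begin{proposition}\label{RESP}
There is an $\eta_0=\eta_0(\Lambda,\rho)>0$ such that the following hold for $|\eta|\le\eta_0$, for
all initial states and all $T$. First,
\begin{equation}\label{LB}
\E\Big(\sup_tL_x(t)^4\Bigm|\cF_s\Big)\ls1,\qquad
\E\Big(\int_{t>s}L_x(t-)^2k(x,x')^2\ell(x')^2dx'\Bigm|\cF_s\Big)\ls\ell(x).
\end{equation}
Second, for every bounded predictable real function $j$, the response
$G(x')=\int_{s<t}j(x)L_x(t-)k(x,x')\,dx$ satisfies
\begin{equation}\label{GB}
\E\int\ell(x')^2G(x')^2dx'\le\frac14\,\E\int j(x)^2dx.
\end{equation}
\end{proposition}

Concentration follows by duality. Write $\|\cdot\|_p$ for the norm of $L^p(\PP)$ and set
\[
M=\sup_{t\le T,\ \th}\max\{\ell_t(\th),1/\ell_t(\th)\},\qquad Z=\int|\Delta_xf|^2dx.
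\]

\begin{proposition}\label{CONC}
Suppose that $|\eta|\le\eta_0$ and that $|\Delta_xf|\le\delta$ always. Then, for all $p\ge2$,
\[
\|f(\Phi_T)-\E f(\Phi_T)\|_p\le C(\Lambda,\rho,p)\big(\|M\|_p^{1/2}\|Z\|_p^{1/2}+\delta\big).
\]
\end{proposition}
\begin{proof}
By \eqref{LB}, the square of the first term in \eqref{INF} is $\ls\E(|\Delta_xf|^2\mid\cF_s)$.
Multiply \eqref{INF} by $W(x)$, integrate, and use \eqref{GB} with $j=W$. With $w^2=\E\int W^2dx$,
we get $w^2\le Cw(\E Z)^{1/2}+w^2/2$, so $w^2\ls\E Z$. The initial state was arbitrary, so by the
Markov property
\[
\E\Big(\int_{s>t}W(x)^2dx\Bigm|\cF_t\Big)\ls\E(Z\mid\cF_t)\qquad\text{for all }t.
\]
By Garsia's lemma \eqref{GARSIA}, $\|\int W^2dx\|_p\ls p\|Z\|_p$. The martingale \eqref{MART} has
predictable quadratic variation at most $M\int W^2dx$. By \eqref{INF}, \eqref{LB} and the last
display, its jumps are $\ls\delta+(M\sup_t\E(Z\mid\cF_t))^{1/2}$. The claim follows from the
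inequalities of Burkholder \eqref{BURK} and Doob.
\end{proof}

\section{Estimation of terms in the influence formula}\label{EST}
For $X$ holomorphic in $D_0$ and vanishing at $\infty$, set
\[
\|X\|_\G^2=\int_\G|DX|^2y\,dA .
\]
By Lemma \ref{CARL}, this controls the $L^2$ norm of $X$ on the circle $\{y=\s\}$.

\subsection{A linear estimate}
Let $A(T)\ge1$ be the least constant such that, for all initial states and all points $\zeta$,
\begin{equation}\label{OCC}
\E\int_0^T\mu_tV_tr_t\,dt\le A(T)\mu_0.
\end{equation}
On $\G$, the product $Vr$ is bounded in terms of $\s$. So $A(T)$ is finite, non-decreasing and
continuous in $T$, and $A(0)=1$.

Let $(h_t)$ be an adapted process of holomorphic functions on $\Phi_t(D_0)$, vanishing at $\infty$,
of the form
\[
h_t=h_0+\int_0^t\dot h_s\,ds+\int_{s\le t}h^x\,\tilde N(dx)
\]
with $h^x$ predictable. In our applications, the suprema over $\{y\ge\s/4\}$ of $h_t\circ\Phi_t$,
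$\dot h_t\circ\Phi_t$ and $h^x\circ\Phi_{s-}$ have finite moments of all orders, uniformly in time,
so all expectations below are finite. Fix $q\in[-1/20,1/20]$ and set
\[
X_t=(\hat\Phi_t')^q\,h_t\circ\Phi_t,\qquad dm_t=\vp^2|\hat\Phi_t'|^{2q}\g_t^{-1}dA .
\]
Define
\begin{align*}
\cE_0&=\int_\G|DX_0|^2\vp^2\g_0^{-1}dA,\qquad
\cC_1=\E\int_0^T\!\!\int_\G\frac{|(D+qDu_t)(\dot h_t\circ\Phi_t)|^2}{V_tr_t}\,dm_t\,dt,\\
\cC_2&=\E\int\!\!\int_\G\big(|D(h^x\circ\Phi_s)|^2+d^{-2}|h^x\circ\Phi_s|^2\big)\,dm_s\,\ell(x)dx .
\end{align*}

\begin{proposition}\label{LIN}
There is a constant $C_1=C_1(\Lambda,\rho)$ such that, if $C_1A(T)|q|\le1$, then
\[
\E\int_0^T\|X_t\|_\G^2\,dt\ls\cE_0+A(T)^2(\cC_1+\cC_2).
\]
\end{proposition}
\begin{proof}
We work at a fixed point $\zeta$ of the plane. Set
\[
J_t=D\Phi_t(z_t),\qquad S_t=Du_t(z_t)/J_t,\qquad Y_t=h_t'(\zeta)+qh_t(\zeta)S_t,\qquad
\omega_t=\mu_t^2|\hat\Phi_t'(z_t)|^{2q+\eta}.
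\]
Then $DX_t(z_t)=\hat\Phi_t'(z_t)^qJ_tY_t$. Area measure is $d^2\zeta=|J_t|^2dA$, so
\begin{equation}\label{COV}
\int\omega_t|Q|^2d^2\zeta=\int_\G|J_tQ|^2dm_t
\end{equation}
for any function $Q$. In particular $\int\omega_0|Y_0|^2d^2\zeta=\cE_0$. Also
$\int\omega_tr_t|Y_t|^2d^2\zeta\gs\|X_t\|_\G^2$, since $r=v\g/d$ and $v\gs1$.

By \eqref{MONO}, $\omega_t/\mu_t$ is non-increasing while $\zeta$ is alive. So, by \eqref{SUPER},
\eqref{OCC} and the Markov property,
\[
\E\int_0^T\omega_tr_t\,dt\ls\omega_0,\qquad
\E\Big(\int_t^T\omega_sV_sr_s\,ds\Bigm|\cF_t\Big)\le A(T)\omega_t .
\]
Let $B_t$ be the drift of $Y$, and let $\Sigma_t$ be the rate of its predictable quadratic variation.
Apply Lemma \ref{HARDY} to $Y-Y_0$ with $K=Vr$, use $V\gs1$, and integrate over $\zeta$. We obtain
\begin{equation}\label{COST}
\E\int_0^T\|X_t\|_\G^2dt\ls\cE_0
+A(T)^2\,\E\int_0^T\!\!\int_\G\Big(\frac{|JB|^2}{Vr}+|J|^2\Sigma\Big)dm_t\,dt .
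\end{equation}

The process $S$ moves only by jumps. By Lemma \ref{JUMP}, its jump at angle $\th$ satisfies
\begin{equation}\label{SJ}
J\Delta S=c(Dp_\th+D^2p_\th)+O\big(c\s|z|^{-1}R^{-4}\big),\qquad
|J\Delta S|\ls c|z|^{-1}R^{-3},
\end{equation}
where $J$ and $z$ are the values before the jump. At the jump which kills $\zeta$ we define
$\Delta S$ by the leading term, and afterwards we freeze $Y$. This is harmless since $\omega$ is then
zero. Now
\[
dY=dh'+qS_-dh+qh_-dS+q\,\Delta h\,\Delta S.
\]
We omit the composition with $\Phi_t$ from the notation. Using $R\ge d$ and $\fint\ell R^{-2}=r$,
we find that $JB=B_1+B_2+B_3+B_4$, where
\begin{gather*}
B_1=qh\,(DH[\ell]+D^2H[\ell]),\qquad |B_2|\ls\frac{|qh|\,\s r}{|z|d^2},\\
B_3=(D+qDu)\dot h,\qquad B_4=\frac qc\fint h^x\,J\Delta S\,\ell\,d\th,
\end{gather*}
and that
\[
|J|^2\Sigma\ls\frac{q^2|h|^2cr}{|z|^2d^4}
+\frac1c\fint\big(|Dh^x|^2+d^{-2}|h^x|^2\big)\ell\,d\th .
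\]
The contribution of $B_3$ to the integral in \eqref{COST} is $\cC_1$. That of the second term in
$\Sigma$ is $\cC_2$. By Cauchy--Schwarz and \eqref{SJ},
$|B_4|^2\ls crd^{-4}\cdot c^{-1}\fint|h^x|^2\ell\,d\th$. Since $c\ls d^2$ and $V\gs1$, the
contribution of $B_4$ is also $\ls\cC_2$.

For the remaining terms, note that $|h|^2dm=|X|^2\vp^2\g^{-1}dA$. By Lemma \ref{VV},
\begin{align*}
\frac{|B_1|^2}{Vr}\,dm&\ls q^2|X|^2\,\frac{|DH[\ell]|^2+|D^2H[\ell]|^2}{vP[\ell]^2}\,\vp^2d\,dA,\\
\Big(\frac{|B_2|^2}{Vr}+\frac{q^2|h|^2cr}{|z|^2d^4}\Big)dm
&\ls q^2|X|^2\,\frac{v\s^2}{|z|d^3}\,dA\ls q^2|X|^2\,\frac{\s}{|z|d^2}\,dA .
\end{align*}
By Lemma \ref{CARL}, both have integral $\ls q^2\|X_t\|_\G^2$ over $\G$. For $C_1$ large, these
terms are absorbed into the left side of \eqref{COST}.
\end{proof}

\subsection{Time spent in rough regions}
\begin{proposition}\label{AB}
There is a choice of $\lambda=\lambda(\Lambda,\rho)$ for which $A(T)\ls1$ for all $T$.
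\end{proposition}
\begin{proof}
Take $q=-9b/2$. We will find a constant $A_0=A_0(\Lambda,\rho)\ge1$, independent of $\lambda$, such
that
\begin{equation}\label{BOOT}
C_1A(T)|q|\le1\quad\text{implies}\quad A(T)\le A_0 .
\end{equation}
Choose $\lambda$ so that $C_1(A_0+1)|q|\le1$. Then $A(T)$ takes no value in $(A_0,A_0+1]$, and the
claim follows by continuity.

Fix an initial state and a point $\zeta$ with $z_0\in\G$. Set $\delta=d(z_0)$ and
$z_*=1/\bar z_0$. We apply Proposition \ref{LIN} with the time-independent function
\[
h=\delta^2(\Phi_0^{-1}-z_*)^{-2},
\]
for which $\cC_1=\cC_2=0$. Put $\varrho=|z-z_*|/|z|\asymp d(z)+\delta+|\arg(z/z_0)|$. We have
$|DX_0|\ls|X_0|/d$. So, by \eqref{D2}, for small $\lambda$,
\[
\cE_0\ls|\hat\Phi_0'(z_0)|^{\eta-9b}\int_{D_0}\frac{\delta^4}{\varrho^4|z|^3}
\Big(\frac{\varrho^2}{d\delta}\Big)^{1/4}dA\ls\delta^2|\hat\Phi_0'(z_0)|^{\eta-9b},
\]
where the integral is estimated by summing over dyadic values of $\varrho\gs\delta$. Hence
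\begin{equation}\label{LOC}
\E\int_0^T\|X_t\|_\G^2dt\ls\delta^2|\hat\Phi_0'(z_0)|^{-9b}/\g_0(z_0).
\end{equation}

Let $T_1$ be the first time that $\mu_t<\mu_0/2$, and consider $t<T_1$. By \eqref{MONO},
\[
d(z_t)\asymp\delta,\qquad |\hat\Phi_t'(z_t)|\asymp|\hat\Phi_0'(z_0)|,\qquad \tau_t-\tau_0\ls1 .
\]
Write $\psi=\Phi_{0,t}$ and $\chi=(1-z_*/\psi)/\delta$. Then $\re\chi>0$,
$|\chi(z_t)|\asymp1$ and $h\circ\Phi_t=(\psi\chi)^{-2}$. The map $\psi$ omits $0$ and
$\psi'(\infty)\ls1$, so $|\psi|\ls1$ on the circle $\{y=\s\}$. On that circle, therefore,
\[
|\hat\Phi_t'|^{-b}=|X_t|^{2/9}|\psi\chi|^{4/9}\ls|X_t|^{2/9}|\chi|^{4/9}.
\]
The function $\re\chi^{1/2}$ is positive, harmonic and comparable to $|\chi|^{1/2}$. So, by
Harnack's inequality,
\[
P[|\chi(e^{\s+i\cdot})|^{1/2}](z_t)\ls\re\chi^{1/2}(e^\s z_t)\ls1 .
\]
The Poisson kernel at $z_t$ is $\ls1/\delta$. By H\"older's inequality with exponents $9$ and $9/8$,
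and by Lemma \ref{CARL},
\[
V_t^9\ls\delta^{-1}|\hat\Phi_0'(z_0)|^{9b}\|X_t\|_\G^2 .
\]
Also $V_tr_t\ls V_t^9\g_0(z_0)/\delta$ by Lemma \ref{VV}. Thus \eqref{LOC} gives
$\E\int_0^{T_1\wedge T}V_tr_t\,dt\le C$, with $C=C(\Lambda,\rho)\ge1$. By the strong Markov property
at $T_1$, we obtain $A(T)\le C+A(T)/2$, which proves \eqref{BOOT}.
\end{proof}

From now on $\lambda$ is fixed at this value, so $\lambda\asymp1$.

\subsection{Lifetimes and likelihood ratios}\label{LIFE}
Partition $\G$ into \emph{boxes} $B$. For $y\ls1$ these are dyadic boxes whose height, width and
distance from the unit circle are comparable. Above that they are annuli of unit width in $y$.
Write $y_B$, $d_B$ and $\vp_B$ for the values of $y$, $d$ and $\vp$ at a point of $B$. Let $B^*$ be
the set of points of $\G$ within distance $d_B/10$ of $B$.

For all $s\le t$ and $y>0$,
\begin{equation}\label{HM}
\big|\{\vartheta:\Phi_{s,t}(e^{y+i\vartheta})\in B\}\big|\ls d_B .
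\end{equation}
Indeed, for a suitable $\th$, the function $\re p_\th$ is $\gs1/d_B$ on $B$, while
$\re p_\th\circ\Phi_{s,t}$ is positive and has mean $1$ on every circle.

\begin{lemma}\label{LT}
Fix $s\le t_0$. For each box $B$ there is a random variable $I_B$ with
\[
\PP(I_B>a\mid\cF_{t_0})\ls(\vp_B/\s)^5e^{-\kappa a}\qquad\text{for all }a\ge0
\]
and with the following property. Suppose that $t\in[t_0,T]$ and that $\Phi_{s,t}(\{y\ge\s\})$ meets
$B$. Suppose that $r\ge r_*$ throughout $[t_0,t]$ at the living points of $\Phi_s(B^*)$. Then
$(t-t_0)r_*\le I_B$.
\end{lemma}
\begin{proof}
For $w\in B^*$, let $I(w)$ be the integral of $r_t$ over those $t\in[t_0,T]$ at which $\Phi_s(w)$ is
alive. A living point has $\mu\gs\s$. So, by \eqref{SUPER} and optional stopping,
$\PP(I(w)>a\mid\cF_{t_0})\ls(\vp_B/\s)e^{-\kappa a}$.

If $y\ge\s$ and $\Phi_{s,t}(z)\in B$, then the disk of radius $\s/2$ about $z$ lies in $\G$. By
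\eqref{MONO} and Koebe's one-quarter theorem, its image contains a disk of radius
$\delta_B\asymp\s^2/\vp_B$ lying in $B^*$. The corresponding points are alive at time $t$. So we may
take for $I_B$ the supremum of those $a$ for which $\{w\in B^*:I(w)\ge a\}$ has area at least
$\delta_B^2$. The tail bound follows from Markov's inequality, since $B^*$ has area
$\ls(\vp_B/\s)^4\delta_B^2$.
\end{proof}

For $x=(s,\th)$, $t\ge s$ and $z\in\G$, put $w=\Phi_{s,t}(z)$ and define
\[
\xi_x(t,z)=\frac{\s^2}{|w|\,d(w)R(w,\th)}\ls\frac{\s}{R(w,\th)}\ls1 .
\]
Write $\xi_x(x')=\xi_x(t-,e^{\s+i\th'})$ and $\tilde dx=(c/\s^2)dx$. We have
$|D\Phi_{s,t}(z)/w|\ls d(w)/d(z)$, by \eqref{MONO} if $|w|\le2$ and by Koebe's theorem otherwise.
So Lemma \ref{INS} gives
\begin{equation}\label{KER}
|g_x\circ\Phi_{s,t}|+d|D(g_x\circ\Phi_{s,t})|\ls\frac c{\s^2}\,\xi_x(t,\cdot),\qquad
|k(x,x')|\ls|\eta|\frac c{\s^2}\,\xi_x(x').
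\end{equation}
By \eqref{MONO}, \eqref{D1} and \eqref{D2},
$|\re u_t(z)-\re u_s(e^{\s+i\th})|\ls1+|\log(R(w,\th)/\s)|$. Set $\beta=1/100$. For $|\eta|$ small,
we deduce that
\begin{equation}\label{RATIO}
\max\Big\{\frac{\g_t(z)}{\ell(x)},\frac{\ell(x)}{\g_t(z)}\Big\}
\ls\Big(\frac{R(w,\th)}\s\Big)^\beta\ls\xi_x(t,z)^{-\beta}.
\end{equation}

\begin{lemma}\label{FWD}
Fix $x=(s,\th)$. For all $t\ge s$,
\begin{equation}\label{F1}
\int_\G|z|\,\xi_x(t,z)^{11/10}dA\ls\s^2 .
\end{equation}
For $t_0\ge s$, the random variable
\[
\Xi_x(t_0)=\int_{t>t_0}\xi_x(x')^{17/10}\big(1+\ell(x)(t-t_0)/\s\big)^{6/5}\ell(x')\,\tilde dx'
\]
satisfies $\E(\Xi_x(t_0)^2\mid\cF_{t_0})\ls1$.
\end{lemma}
\begin{proof}
We sum over the box $B$ which contains $w$. For $0\le i\le n$, there are $\ls2^{n-i}$ dyadic boxes
with $d_B\asymp2^i\s$ and $R(\cdot,\th)\asymp2^n\s$, and on these $\xi\asymp2^{-i-n}$.

Since $|z|\le|w|$, the set of $z$ with $w\in B$ has area $\ls d_B^2$, by \eqref{HM}. So the dyadic
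boxes contribute $\ls\s^2\sum_{i\le n}2^{n+i}2^{-1.1(i+n)}\ls\s^2$ to \eqref{F1}. The annulus with
$y_B\approx l$ contributes $\ls le^l(\s^2e^{-l})^{1.1}$, which is summable. This proves \eqref{F1}.

By \eqref{RATIO} and Lemma \ref{VV}, the living points of $\Phi_s(B^*)$ have
$r\gs\ell(x)2^{-n\beta}/d_B$. By Lemma \ref{LT}, the box $B$ therefore contributes to $\Xi_x(t_0)$
only while $\ell(x)(t-t_0)/\s\ls2^{i+n\beta}I_B$. Use \eqref{RATIO} to replace $\ell(x')$ by
$\ell(x)\xi^{-\beta}$, and use \eqref{HM} for the integral over $\th'$. The contribution of $B$ is
\[
\ls2^i\,2^{-1.69(i+n)}\big(2^{i+n\beta}(1+I_B)\big)^{2.2}.
\]
Given $\cF_{t_0}$, the $L^2$ norm of $(1+I_B)^{2.2}$ is $\ls(1+i)^{2.2}$. By Minkowski's inequality,
the dyadic boxes contribute in $L^2$ at most a constant times
\[
\sum_{i\le n}2^{-0.668n}\,2^{0.51i}(1+i)^{2.2}<\infty .
\]
The annulus with $y_B\approx l$ is treated in the same way, with $2^i\asymp2^n\asymp1/\s$. It has an
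extra factor $e^{-1.69l}$, and $I_B$ has moments of size $l+\log(1/\s)$, so the annuli contribute a
bounded amount too.
\end{proof}

\begin{proof}[Proof of \eqref{LB}]
Set $\Pi_t=\int k(x,x')^2\ell(x')dx'$, integrated over times in $(s,t]$. By \eqref{KER} and Lemma
\ref{FWD}, $\E(\Pi_T-\Pi_t\mid\cF_t)\ls\eta^2$ for all $t\ge s$. Since $k$ is bounded,
$L_x^8e^{-C\Pi}$ is a supermartingale for some $C\ls1$. For $|\eta|$ small, \eqref{KHAS} gives
$\E(e^{C\Pi_T}\mid\cF_s)\le2$. By Cauchy--Schwarz, $\E(L_x(T)^4\mid\cF_s)\le\sqrt2$, and the first
bound follows from Doob's inequality. Combining it with Lemma \ref{FWD}, we get
\begin{equation}\label{LXI}
\E\Big(\sup_tL_x(t)^2\,\Xi_x(s)\Bigm|\cF_s\Big)\ls1 .
\end{equation}
By \eqref{KER} and \eqref{RATIO}, $k^2\ell(x')^2dx'\ls\ell(x)\xi^{17/10}\ell(x')\tilde dx'$. So
\eqref{LXI} implies the second bound.
\end{proof}

\subsection{Estimate for the response}
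\begin{proof}[Proof of \eqref{GB}]
Set $a_x(t)=1+\ell(x)(t-s)/\s$. We first note a bound for integrals over the past. If $z,z'\in\G$
and $e_1,e_2\ge0$ satisfy $e_1+e_2\ge6/5$ and $e_1\ge1/2$, then
\begin{equation}\label{BWD}
\int_{s<t}\xi_x(t,z)^{e_1}\xi_x(t,z')^{e_2}a_x(t)^{-6/5}\,\tilde dx\ls\frac1{\g_t(z)} .
\end{equation}
Indeed, by \eqref{RATIO}, $a_x(t)\gs\xi_x(t,z)^\beta(1+\g_t(z)(t-s)/\s)$. After using this, the
total exponent of $\xi$ is still at least $11/10$. Since $\xi\ls\s/R$, H\"older's inequality shows
that the integral over $\th$ is $\ls\s$. The integral over $s$ is then $\ls\s/\g_t(z)$.

Define, for $\zeta\in\Phi_t(D_0)$,
\[
h_t(\zeta)=\int_{s<t}j(x)L_x(t)\,g_x(\Phi_s^{-1}(\zeta))\,dx,
\]
and let $X_t$ be as in Proposition \ref{LIN}, with $q=-\eta$. Expanding the exponential in $k$ and
using \eqref{KER}, we have, outside the jump times,
\[
\ell(x')|G(x')|\ls|\eta|\,|X_t(e^{\s+i\th'})|+\eta^2\ell(x')Q(x'),\qquad
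Q(x')=\int_{s<t}|j(x)|L_x(t)\xi_x(x')^2\,\tilde dx .
\]
Put $\mathcal J=\E\int_0^T\fint j^2\,d\th\,dt$. It suffices to show that
\begin{equation}\label{TWO}
\E\int_0^T\fint\ell^2Q^2\,d\th'dt\ls\mathcal J,\qquad
\E\int_0^T\|X_t\|_\G^2\,dt\ls\mathcal J,
\end{equation}
for then \eqref{GB} follows from Lemma \ref{CARL} on taking $\eta_0$ small.

By Cauchy--Schwarz and \eqref{BWD},
\[
\ell(x')Q(x')^2\ls\int_{s<t}j(x)^2L_x(t)^2\xi_x(x')^2a_x(t)^{6/5}\,\tilde dx .
\]
Integrate against $\ell(x')\tilde dx'$, condition on $\cF_s$ and apply \eqref{LXI}. This gives the
first bound in \eqref{TWO}.

For the second, we use Propositions \ref{LIN} and \ref{AB}. Here $\cE_0=0$, and we must show that
$\cC_1+\cC_2\ls\mathcal J$. The drift and the jumps of $h$ are given by
\[
\dot h_t\circ\Phi_t=\frac1c\fint j(t,\th)g_{(t,\th)}\,d\th,\qquad
h^{x'}=\int_{s<t}j(x)L_x(t-)k(x,x')\,g_x\circ\Phi_s^{-1}\,dx .
\]

\emph{The term $\cC_1$.} Fix $t$ and write $H=H[j(t,\cdot)]$. By Lemma \ref{INS},
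$\dot h_t\circ\Phi_t$ equals $H-H(\infty)+DH+HDu$ plus a remainder, and
\begin{multline*}
|(D+qDu)(\dot h_t\circ\Phi_t)|\ls|D^2H|+\frac{|DH|}d\\
+\Big(|D^2u|+\frac{|Du|}d\Big)(|H|+|H(\infty)|)+\frac{\s P[|j|]}{|z|d^3}.
\end{multline*}
Since $q=-\eta$, we have $dm/(Vr)=\vp^2d\,dA/(Vv)\ls\vp^2d\,dA/V$. We square the four terms and
integrate against this measure. The squares of the Laurent coefficients of $H$ have sum
$\ls\fint j^2$. So, by Parseval's identity, the first two terms contribute $\ls\fint j^2$, and also
$\|H/z\|_\G^2\ls\fint j^2$. The third term contributes $\ls\fint j^2$ by Lemma \ref{CARL}, applied
to $H/z$ and $H(\infty)/z$. The fourth contributes
$\ls\int_\G\s^2P[|j|]^2|z|^{-1}d^{-3}dA\ls\fint j^2$. Hence $\cC_1\ls\mathcal J$.

\emph{The term $\cC_2$.} By \eqref{KER},
\[
\cC_2\ls\frac c{\s^2}\,\E\int\!\!\int_\G|z|\,\g_t(z)Q(x',z)^2\,dA\ \ell(x')\tilde dx',
\]
where
\[
Q(x',z)=\int_{s<t}|j(x)|L_x(t)\xi_x(x')\xi_x(t,z)\,\tilde dx .
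\]
By Cauchy--Schwarz, and \eqref{BWD} with $e_1=9/10$ and $e_2=3/10$,
\[
\g_t(z)Q(x',z)^2\ls\int_{s<t}j(x)^2L_x(t)^2\xi_x(x')^{17/10}\xi_x(t,z)^{11/10}a_x(t)^{6/5}\,\tilde dx .
\]
Integrate over $z$ using \eqref{F1}, and then over $x'$ using \eqref{LXI}. We obtain
$\cC_2\ls c\,\E\int j^2\tilde dx=(c/\s^2)\mathcal J\ls\mathcal J$.
\end{proof}

\section{Bulk scaling limit}\label{BULK}
We now start from $\Phi_0(z)=z$ and assume that $|\eta|\le\eta_0$ and $c\le1/2$.

\subsection{$L^p$-estimates}
\begin{proposition}\label{LP}
For all $p\ge2$ there is a constant $C=C(\Lambda,\rho,p)$ such that, for all $t\le T$,
\begin{align*}
\|u_t(z)\|_p&\le Cy^{-1}\sqrt{c\log(1/c)}\,\|M\|_{4p}&&\text{if }\s\le y\le1,\\
\|\hat\Phi_t(z)-z\|_p&\le C\sqrt{c\log(1/c)}\,\|M\|_{4p}&&\text{if }|z|=2 .
\end{align*}
\end{proposition}
\begin{proof}
The law of $\Phi_t$ is invariant under conjugation by rotations. Averaging over rotations shows that
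$u_t(z)$ and $\hat\Phi_t(z)-z$ have mean zero. We apply Proposition \ref{CONC}, with horizon $t$, to
their real and imaginary parts.

Write $w_s=\Phi_{s,t}(z)$ and $y_s=\log|w_s|\ge y$. In both cases
\[
|\Delta_xf|\ls\frac c{|w_s|\,d(w_s)R(w_s,\th)}\ls\frac c{y^2}\ls\frac{\sqrt c}y .
\]
For $u_t(z)$ this is Lemma \ref{INS}. For $\hat\Phi_t(z)$, the same lemma gives
$|\Delta_xf|\ls ce^{-(\tau_t-\tau_s)}\ls c/|w_s|$. Integrating over $\th$, we get
$Z\ls c\int_0^ty_s^{-3}ds$.

Use Lemma \ref{LT} with $t_0=s$, and set $\cT_s=1+\sup_BI_B/(1+y_B)$. A union bound over boxes shows
that $\|\cT_s\|_{4p}\le C\log(1/c)$. Living points of $\Phi_s(B^*)$ have $r\gs1/(Md_B)$. Taking for
$B$ the box containing $w_s$, we find that $t-s\ls M\cT_sy_s$. Hence
\[
y_s^{-3}\ls y^{-3}\min\big\{1,(M\cT_sy)^2(t-s)^{-2}\big\}.
\]
By the inequalities of Minkowski and H\"older, $\|Z\|_p\le Ccy^{-2}\log(1/c)\|M\|_{4p}$. Since
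$M\ge1$, the claim follows.
\end{proof}

\subsection{Spatially-uniform high-probability estimates}
\begin{proof}[Proof of Theorem \ref{MAIN}]
Take $T=2c^{-m}$. Say that an event is \emph{likely} if, for every $n$, it fails with probability at
most $c^n$ for all small $c$, uniformly in $\eta$, $\s$ and $F$. Say that $a>0$ is \emph{good} if,
for every $p$, we have $\|M\|_p=O(c^{-a})$, with the same uniformity. By \eqref{D1}, on reducing
$\eta_0$ if necessary, $M\ls c^{-1/100}$ always. So $1/100$ is good.

Let $a\le1/100$ be good. We claim that it is likely that, for all $t\le T$,
\begin{equation}\label{UNIF}
|u_t(z)|\le\frac{c^{1/2-2a}}y\quad(\s\le y\le1),\qquad
|\hat\Phi_t(z)-z|\le c^{1/2-2a}\quad(|z|=2).
\end{equation}
To see this, take grids in $t$ and $z$ whose spacing is a high power of $c$. By Proposition \ref{LP}
with $p$ large, and a union bound, it is likely that \eqref{UNIF} holds at all grid points with a
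factor $1/2$ to spare. The distortion estimates extend this to all $z$. The total jump rate is at
most a fixed power of $1/c$. So, except with probability at most any prescribed power of $c$, no time
interval of the grid contains two jumps. In that case every state visited up to time $T$ is the
state at some grid time. This proves the claim.

Set $y_*=\max\{\s,c^{1/2-2a}\}$. On the event \eqref{UNIF} we have $|u_t|\le1$ on $\{y=y_*\}$. By
\eqref{D1},
\begin{equation}\label{DOWN}
|u_t(z)|\ls1+\log(y_*/\s)\qquad(\s\le y\le y_*).
\end{equation}
Since $y_*/\s\ls c^{-2a}$, this gives $M\ls c^{-C|\eta|a}\le c^{-a/2}$, provided $\eta_0$ is small in
terms of $\Lambda$ and $\rho$. Off the event \eqref{UNIF} we use the bound $M\ls c^{-1/100}$. It
follows that $a/2$ is good. By induction, arbitrarily small numbers are good, so \eqref{UNIF} is
likely for every $a>0$.

We have $\hat\Phi_t'=e^{u_t}$. By \eqref{UNIF} for $y\ge y_*$, and by \eqref{DOWN} for $y<y_*$,
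\[
|\hat\Phi_t'(z)-1|\ls c^{1/2-Ca}/y\qquad(\s\le y\le1)
\]
with $C=C(\Lambda,\rho)$. For $y\ge1$, apply the maximum principle to $z^2(\hat\Phi_t'(z)-1)$.
Integrating radially from $\{|z|=2\}$, we obtain $|\hat\Phi_t(z)-z|\ls c^{1/2-Ca}\log(1/c)$ for all
$|z|\ge e^\s$. Choose $a$ small in terms of $\ve$.

Finally, $\fint\ell\,d\th\ge1$ by Jensen's inequality, so the total jump rate is at least $1/c$.
It is therefore likely that at least $c^{-m}$ jumps occur by time $T$. The estimates then hold for
$\hat\Phi_n^\disc$ for all $n\le c^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GEOM}]
Work on the event of Theorem \ref{MAIN} with $\ve/2$ in place of $\ve$, and set
$\delta=\s+c^{1/2-\ve/2}$. The cluster $K_n$ lies inside the curve $\Phi_n^\disc(\{y=\s\})$, so
$e^{-cn}K_n\subseteq\{|z|\le1+2\delta\}$. For $l\le n$ and any $\th$, the point
$\Phi^\disc_l(e^{\s+i\th})$ is within $2\delta e^{cl}$ of $e^{cl+i\th}$. By Koebe's theorem and the
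derivative bound, it is also within $C\delta e^{cl}$ of $K_l\subseteq K_n$. As $K_n$ contains the
unit disk, every point of $\{|z|\le e^{cn}\}$ is within $C\delta e^{cn}$ of $K_n$.

The maps $e^{-\s}\Phi^\disc_n(e^\s z)$ form an unregularized ALE$(0,\eta)$ process built from
$F^\flat$. So the boundary of $e^{-cn}K_n^\flat$ is the curve
$\th\mapsto e^{-\s}\hat\Phi_n^\disc(e^{\s+i\th})$, which is uniformly within $\delta$ of
$\th\mapsto e^{i\th}$. The stated inclusions follow by considering winding numbers.
\end{proof}

\section{Appendix}
\subsection{Estimates for single-particle maps}
Fix $\phi\in\cS$ and $\th$. Rotate \eqref{LK} through the angle $\th$, keeping the notation $f_t$
and $\nu_t$. Set $\phi_t=\phi\circ f_t$ and $p^t=\int p_{\th'}\nu_t(d\th')$, so that
$\partial_t\phi_t=p^tD\phi_t$. In this subsection, the subscript $t\in[0,c]$ refers to $\phi_t$.
We have
\[
|p_\th|\le R^{-1},\qquad |Dp_\th|\le R^{-2}/2,\qquad
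|p_\th-1|\ls|z|^{-1}R^{-1},\qquad |D^np_\th|\ls|z|^{-1}R^{-n-1}
\]
for $n=1,2,3$. For $y\ge\s/8$ we have $R\gs\s\gs\sqrt c$. So moving $z$ or $\th$ by $O(\s)$ within
this region changes $R$ by a bounded factor, and changes $D^np_\th$ by $O(\s|z|^{-1}R^{-n-2})$ for
$n=0,1,2$.

\begin{lemma}\label{JUMP}
The inequalities \eqref{MONO} hold. Suppose moreover that $z=F_\th(z^+)$ with $z,z^+\in\G$, and write
$R=R(z,\th)$. Then
\[
\log(\vp(z)/\vp(z^+))\asymp cR^{-2}\ls1,
\]
and the jump of $S=Du/D\phi$, from its value for $\phi$ at $z$ to its value for $\phi\circ F_\th$ at
$z^+$, satisfies \eqref{SJ}.
\end{lemma}
\begin{proof}
Fix $\zeta\in\phi_c(D_0)$. Set $z_t=\phi_t^{-1}(\zeta)$, $J_t=D\phi_t(z_t)$ and
$\kappa_t=\int R(z_t,\th')^{-2}\nu_t(d\th')\ge1$. Evaluating everything at $z_t$, for almost all $t$,
\begin{gather*}
\frac d{dt}\log z_t=-p^t,\qquad \frac d{dt}\log\vp=-\frac{\kappa_t}2,\qquad
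\frac{d\tau}{dt}=1,\qquad \frac{du}{dt}=p^t-1+Dp^t,\\
\frac d{dt}\log J_t=Dp^t,\qquad \frac{dS}{dt}=\frac{Dp^t+D^2p^t}{J_t}.
\end{gather*}
Since $|p^t|\le\kappa_t$ and $|Dp^t|\le\kappa_t/2$, we get \eqref{MONO} for one particle, and hence
for compositions. For the last inequality there, note that $D\Phi_{s,t}(z)/w$ is the ratio of the
two values of $J$.

If $z^+\in\G$, the whole path lies in $\G$. Then $|p^t|\ls1/\s$, so the path has length
$\ls c/\s\ls\s$. Hence $\kappa_t\asymp R^{-2}$, which gives the second claim. Also
$J_t/J_0=1+O(cR^{-2})$, and
$Dp^t(z_t)+D^2p^t(z_t)=Dp_\th(z)+D^2p_\th(z)+O(\s|z|^{-1}R^{-4})$. Integrating $dS/dt$, and using
$c/R\ls\s\ls R$, we obtain \eqref{SJ}.
\end{proof}

\begin{lemma}\label{INS}
Let $g$ be the change in $u$ when $\phi$ is replaced by $\phi\circ F_\th$, and set
$\tilde g=g-c(p_\th-1+Dp_\th+p_\th Du)$. On $\G$,
\[
|g|+d|Dg|\ls\frac c{|z|dR},\qquad |\tilde g|+d|D\tilde g|\ls\frac{c\s}{|z|dR^2}.
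\]
The change in $\hat\phi(z)$ is $O(c)$, uniformly in $|z|\ge2$.
\end{lemma}
\begin{proof}
At a fixed $z$ we have $\partial_tu_t=p^t-1+Dp^t+p^tDu_t$. By \eqref{D1}, this is $\ls1/(|z|dR)$ for
$y\ge\s/8$, which bounds $g$. By Cauchy's estimate, $|Du_t-Du_0|\ls c/(|z|d^2R)$ for $y\ge\s/4$.
Replacing $Du_t$ by $Du_0$ and $p^t$ by $p_\th$, we obtain the bound on $\tilde g$ for $y\ge\s/4$.
Cauchy's estimate gives the derivative bounds on $\G$. Finally,
$\partial_t\hat\phi_t=p^tD\hat\phi_t-\hat\phi_t$. This is bounded on $\{|z|\ge2\}$, because
$\hat\phi_t$ omits $0$ and so $\hat\phi_t(z)=z+O(1)$ there.
\end{proof}

\subsection{Carleson inequalities}
\begin{lemma}\label{CARL}
Let $X$ be holomorphic in $D_0$ and vanish at $\infty$. Then, for all $y\ge\s/2$,
\begin{equation}\label{C1}
\fint|e^yX(e^{y+i\vartheta})|^2d\vartheta+\int_\G|zX|^2\frac{\s}{|z|d^2}\,dA\ls\|X\|_\G^2 .
\end{equation}
Moreover, for every $\phi\in\cS$, and for each of the two pairs
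\[
(Q,\Omega)=\Big(DH[\ell],\frac1{vP[\ell]^2}\Big),\qquad
(Q,\Omega)=\Big(Du,\frac{\lambda^2}V\Big),
\]
we have
\begin{equation}\label{C2}
\int_\G|zX|^2\big(d^{-2}|Q|^2+|DQ|^2\big)\Omega\,\vp^2d\,dA\ls\|X\|_\G^2 .
\end{equation}
\end{lemma}
\begin{proof}
If $X=\sum_{n\ge1}X_nz^{-n}$, then $\|X\|_\G^2\gs\sum_n|X_n|^2e^{-n\s}$. This bounds the first term
in \eqref{C1}, and the second follows by integration in $y$.

For both pairs, $(d|Q|+d^2|DQ|)^2\Omega\ls|z|^{-2}$ on $\G$. This follows from Lemma \ref{VV},
together with \eqref{D1} or the standard bounds for functions of positive real part. So, by
\eqref{C1}, the regions $\{y\le2\s\}$ and $\{y\ge1\}$ contribute $\ls\|X\|_\G^2$ to \eqref{C2}.

For the remaining region, let $\Psi=1/v$ for the first pair and $\Psi=1/V$ for the second. In each
case $\Psi=\mathsf A/\mathsf P$, where $\log\mathsf A$ and $\mathsf P>0$ are harmonic. Therefore
\[
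\Delta\Psi=\Psi\big(|\nabla\log\mathsf P|^2+|\nabla\log\mathsf A-\nabla\log\mathsf P|^2\big)
\gs|Q|^2\Omega .
\]
Also $0<\Psi\ls1$ on $\G$, by Lemma \ref{VV}. We now use Uchiyama's argument. Since $\log|X|$ is
subharmonic, $\Delta(e^\Psi|X|^2)\ge|X|^2\Delta\Psi$. By Green's formula and \eqref{C1},
\[
\int_\G(y-\s/2)|X|^2\Delta\Psi\,dA\le\int_0^{2\pi}(e^\Psi|X|^2)(e^{\s/2+i\vartheta})\,d\vartheta
\ls\|X\|_\G^2 .
\]
Hence $\int_{y\ge\s}|XQ|^2\Omega\,y\,dA\ls\|X\|_\G^2$, which deals with the term in $Q$. For the
term in $DQ$, write $XDQ=D(XQ)-QDX$. The second part is controlled by $\|X\|_\G^2$, because
$y^2|Q|^2\Omega\ls1$. For the first part, apply Cauchy's estimate to $XQ$ on disks of radius $y/10$,
on which $\Omega$ varies by a bounded factor. This reduces it to the integral just estimated.
\end{proof}

\subsection{Martingale inequalities}
We use the following standard results. Let $\Pi$ be a continuous adapted increasing process with
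$\Pi_0=0$, and suppose that $\E(\Pi_T-\Pi_t\mid\cF_t)\le\E(Z\mid\cF_t)$ for all $t$. Garsia's lemma
\cite[Chapter VI]{DM} states that
\begin{equation}\label{GARSIA}
\|\Pi_T\|_p\le p\|Z\|_p\qquad(p\ge1).
\end{equation}
If $Z$ is a constant, then Khasminskii's lemma, or the energy inequality \cite[Chapter VI]{DM}, gives
\begin{equation}\label{KHAS}
\E\exp(\Pi_T/(2Z))\le2 .
\end{equation}
For a martingale $Y$ starting from $0$ and $p\ge2$, Burkholder's inequality
\cite[Theorem 21.1]{Bur}, in its continuous-time form, states that
\begin{equation}\label{BURK}
\|Y_T\|_p\le C(p)\Big(\|\langle Y\rangle_T^{1/2}\|_p+\big\|\sup_t|\Delta Y_t|\big\|_p\Big).
\end{equation}
The last lemma is the Hardy inequality used in Proposition \ref{LIN}.

\begin{lemma}\label{HARDY}
Let $\omega\ge0$ be bounded, adapted, right-continuous and non-increasing. Let $K$ be bounded,
adapted and positive while $\omega>0$. Suppose that, for some $A\ge1$ and all stopping times
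$t\le T$,
\[
\E\Big(\int_t^T\omega_sK_s\,ds\Bigm|\cF_t\Big)\le A\omega_t .
\]
Let $Y_t=\int_0^tB_s\,ds+\tilde Y_t$, where $\int_0^T|B_s|ds\in L^2$ and $\tilde Y$ is a
square-integrable martingale starting from $0$, with $d\langle\tilde Y\rangle_t=\Sigma_tdt$. Then
\[
\E\int_0^T\omega_tK_t|Y_t|^2dt\le8A^2\,\E\int_0^T\omega_t\Big(\frac{|B_t|^2}{K_t}+\Sigma_t\Big)dt .
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be adapted, right-continuous and non-decreasing, with $\Pi_0=0$. By Fubini's theorem and
optional projection,
\[
\E\int_0^T\omega_tK_t\Pi_t\,dt\le A\,\E\int_0^T\omega_t\,d\Pi_t .
\]
First take $\Pi_t=(\int_0^t|B_s|ds)^2$ and call the left side $I$. By Cauchy--Schwarz, the right
side is at most $2AI^{1/2}(\E\int\omega|B|^2/K\,dt)^{1/2}$. So
$I\le4A^2\,\E\int\omega|B|^2/K\,dt$.

Next take $\Pi_t=\sup_{s\le t}|\tilde Y_s|^2$, and set $T_a=\inf\{t:\omega_t\le a\}\wedge T$. By
Doob's inequality,
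\[
\E\int_0^T\omega_t\,d\Pi_t\le\int_0^\infty\E\,\Pi_{T_a}\,da
\le4\int_0^\infty\E\langle\tilde Y\rangle_{T_a}\,da=4\,\E\int_0^T\omega_t\Sigma_t\,dt .
\]
The two bounds together give the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bre} P. Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.
\bibitem{Bur} D. L. Burkholder. Distribution function inequalities for martingales.
\emph{Ann. Probab.} 1 (1973), 19--42.
\bibitem{CM} L. Carleson and N. Makarov. Aggregation in the plane and Loewner's equation.
\emph{Comm. Math. Phys.} 216 (2001), 583--607.
\bibitem{DM} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}.
North-Holland, 1982.
\bibitem{HL} M. B. Hastings and L. S. Levitov. Laplacian growth as one-dimensional turbulence.
\emph{Physica D} 116 (1998), 244--252.
\bibitem{Higgs} F. Higgs. SLE scaling limits for a Laplacian random growth model.
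\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022). arXiv:2003.13632.
\bibitem{JST} F. Johansson Viklund, A. Sola and A. Turner. Small-particle limits in a regularized
Laplacian random growth model. \emph{Comm. Math. Phys.} 334 (2015), 331--366.
\bibitem{Knese} G. Knese. Uchiyama's lemma and the John--Nirenberg inequality. arXiv:1201.5354.
\bibitem{NS} A. Naddaf and T. Spencer. On homogenization and scaling limit of some gradient
perturbations of a massless free field. \emph{Comm. Math. Phys.} 183 (1997), 55--84.
\bibitem{NPW} L. Niemeyer, L. Pietronero and H. J. Wiesmann. Fractal dimension of dielectric
breakdown. \emph{Phys. Rev. Lett.} 52 (1984), 1033--1036.
\bibitem{NST1} J. Norris, V. Silvestri and A. Turner. Scaling limits for planar aggregation with
subcritical fluctuations. \emph{Probab. Theory Related Fields} 185 (2023). arXiv:1902.01376.
\bibitem{NST2} J. Norris, V. Silvestri and A. Turner. Stability of regularized Hastings--Levitov
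aggregation in the subcritical regime. \emph{Comm. Math. Phys.} 405 (2024), Paper 74.
arXiv:2105.09185.
\bibitem{NT} J. Norris and A. Turner. Hastings--Levitov aggregation in the small-particle limit.
\emph{Comm. Math. Phys.} 316 (2012), 809--841.
\bibitem{PTW} S. Petermichl, S. Treil and B. D. Wick. Carleson potentials and the reproducing kernel
thesis for embedding theorems. \emph{Illinois J. Math.} 51 (2007), 1249--1263.
\bibitem{Pom} Ch. Pommerenke. \emph{Univalent Functions}. Vandenhoeck \& Ruprecht, 1975.
\bibitem{RZ} S. Rohde and M. Zinsmeister. Some remarks on Laplacian growth.
\emph{Topology Appl.} 152 (2005), 26--43.
\bibitem{Sil} V. Silvestri. Fluctuation results for Hastings--Levitov planar growth.
\emph{Probab. Theory Related Fields} 167 (2017), 417--460.
\bibitem{STV} A. Sola, A. Turner and F. Viklund. One-dimensional scaling limits in a planar
Laplacian random growth model. \emph{Comm. Math. Phys.} 371 (2019), 285--329.
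\end{thebibliography}

\end{document}
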